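\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Permanent instability for gDNLS in the degenerate case]
{Permanent instability and concentration near the degenerate solitary waves of the generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<\sigma<2$, the solitary wave $Q$ of the generalized derivative nonlinear Schr\"odinger equation with the degenerate speed $c=2z_0\sqrt\omega$ is known to be orbitally unstable. We show that for $\sigma$ close to $2$ this instability is permanent and large. Every solution of finite variance whose scale-invariant mass and energy lie below those of $Q$ either blows up in finite time or keeps, for all large times, an amplitude bounded below uniformly in $\sigma$. For data near $Q$, this amplitude exceeds that of $Q$ by a factor of order at least $(2-\sigma)^{-1/4}$. The proof uses Virial identities whose weights depend on the cumulative mass of the solution.
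\end{abstract}

\maketitle

\section{Introduction}

We study the long time behavior of solutions to the generalized derivative nonlinear Schr\"odinger equation (gDNLS)
\begin{equation}\label{gdnls}
iu_t+u_{xx}+i|u|^{2\sigma}u_x=0,\qquad u(0)=u_0\in H^1(\R),\qquad 1<\sigma<2.
\end{equation}
By Hayashi and Ozawa \cite{HO}, there is a unique maximal solution $u$ in $C([0,T_{\max}),H^1)\cap L^4_{\rm loc}([0,T_{\max}),W^{1,\infty})$. It conserves
\[
M=\frac12\int|u|^2,\qquad P=-\frac12\int\operatorname{Im}(\bar uu_x),\qquad
E=\frac12\int\Big(|u_x|^2+\frac{|u|^{2\sigma}}{\sigma+1}\operatorname{Im}(\bar uu_x)\Big).
\]
The symmetry $u\mapsto\mu^{1/(2\sigma)}u(\mu^2t,\mu x)$ multiplies $M$, $P$, $E$ by $\mu^{1/\sigma-1}$, $\mu^{1/\sigma}$, $\mu^{1/\sigma+1}$. Thus $MP^{\sigma-1}$ and $EM/P^2$ are scale invariant, while $P/M$ scales like $\|u\|_{L^\infty}^{2\sigma}$.

For $c^2<4\omega$, the equation has the solitary waves $e^{i\omega t}Q_{\omega,c}(x-ct)$, where
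\begin{equation}\label{Q}
\begin{gathered}
Q_{\omega,c}(x)=\Psi(x)\exp\Big(\frac{icx}2-\frac{i}{2\sigma+2}\int_{-\infty}^x\Psi^{2\sigma}\Big),\\
\Psi(x)^{2\sigma}=\frac{(\sigma+1)(4\omega-c^2)}{2\sqrt\omega\cosh(\sigma\sqrt{4\omega-c^2}\,x)-c}.
\end{gathered}
\end{equation}
The profile $Q_{\omega,c}$ is a critical point of the action $E+\omega M+cP$. According to Liu, Simpson and Sulem \cite{LSS}, the wave is orbitally stable for $c<2z_0\sqrt\omega$ and unstable for $c>2z_0\sqrt\omega$. Here $z_0=z_0(\sigma)$ is the zero in $(-1,1)$ of
\[
F(z;\sigma)=(\sigma-1)^2\Big(\int_0^\infty\frac{dy}{(\cosh y-z)^{1/\sigma}}\Big)^2-\Big(\int_0^\infty\frac{(z\cosh y-1)\,dy}{(\cosh y-z)^{1+1/\sigma}}\Big)^2 .
\]
Its uniqueness is supported numerically in \cite{LSS}. We only use the zero constructed in Lemma \ref{lem:Q}.

In the degenerate case $c=2z_0\sqrt\omega$, instability was proved by Fukaya \cite{F} for $3/2\le\sigma<2$. It was then proved for all $1<\sigma<2$ by Miao, Tang and Xu \cite{MTX} and, independently, by Guo, Ning and Wu \cite{GNW}. See \cite{LN} for the endpoint $c=2\sqrt\omega$, and \cite{FH} for degenerate waves of a related equation. The theorem of \cite{MTX} provides data near the wave whose solutions reach a small distance $\alpha_0$ from its orbit at some time. The arguments of \cite{F,GNW,MTX} stop at the boundary of this small tube. They do not say how far the solution goes, or whether it comes back. We address both questions when $\sigma$ is close to $2$.

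\begin{theorem}\label{thm}
There exist $\sigma_*\in(1,2)$ and $c_0,C_0>0$ with the following property. Let $\sigma_*<\sigma<2$, $\omega>0$ and $Q=Q_{\omega,2z_0\sqrt\omega}$. Then
\begin{equation}\label{Qamp}
\|Q\|_{L^\infty}^{2\sigma}\le C_0(2-\sigma)\frac{P(Q)}{M(Q)}.
\end{equation}
Let $u_0\in H^1(\R)$ satisfy one of the following conditions.
\begin{itemize}
\item[(a)] $P(u_0)>0$ and
\[
M(u_0)P(u_0)^{\sigma-1}\le M(Q)P(Q)^{\sigma-1},\qquad
\frac{E(u_0)M(u_0)}{P(u_0)^2}<\frac{E(Q)M(Q)}{P(Q)^2}.
\]
\item[(b)] $u_0=Q+\lambda v$, where $v\in H^1$, $\operatorname{Re}\int(\sqrt\omega\,Q+iQ_x)\bar v>0$, and $\lambda>0$ is sufficiently small depending on $v$ and $Q$.
\end{itemize}
Suppose that $T_{\max}=\infty$, and that either $xu_0\in L^2$ or $\sup_{t\ge0}\|u(t)\|_{H^1}<\infty$. Then
\begin{equation}\label{main}
\liminf_{t\to\infty}\|u(t)\|_{L^\infty}^{2\sigma}\ge c_0\frac{P(u_0)}{M(u_0)}.
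\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $\omega=1$. After increasing $\sigma_*$ if necessary, there is $\alpha_0>0$, independent of $\sigma\in(\sigma_*,2)$, such that the following holds. Let $u_0$ be either a datum as in {\rm(b)} with $xv\in L^2$, or the datum $Q+\lambda\varphi+\widetilde\rho(\lambda)\mathcal BQ$ of \cite{MTX}, with $\lambda>0$ small. Then either $T_{\max}<\infty$, or there is $t_0$ such that for \emph{all} $t\ge t_0$,
\[
\inf_{y,\theta\in\R}\|u(t)-e^{i\theta}Q(\cdot-y)\|_{H^1}\ge\alpha_0,
\qquad
\|u(t)\|_{L^\infty}\ge\alpha_0(2-\sigma)^{-1/4}\|Q\|_{L^\infty}.
\]
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Condition (a) does not require $u_0$ to be close to $Q$. Condition (b) covers an open half-space of directions, and includes $u_0=(1+\lambda)Q$.
\item The only global solutions under (a) or (b) that the theorem leaves out have infinite variance and are unbounded in $H^1$. For these, conservation of energy gives $\limsup_{t\to\infty}\|u(t)\|_{L^\infty}=\infty$.
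\item The definitive statement would be finite time blow-up for these data, for every $\sigma\in(1,2)$. See \cite{LSS2} for numerical evidence of blow-up in \eqref{gdnls}. We do not prove this. Our result leaves open whether the solutions blow up, and $\sigma_*$ is not computed. For $\sigma\le\sigma_*$ we do not improve on \cite{GNW,MTX}.
\end{enumerate}
\end{remark}

Let us explain the method. It starts from the variance argument of Glassey \cite{G}, which meets two obstacles here.

Firstly, along the degenerate direction the gain in the Virial identity is only quadratic. Terms that are linear in the other directions can therefore destroy its sign. In \cite{GNW,MTX} such terms are handled with modulation parameters, which exist only near $Q$. We cancel them with weights that depend on the fraction $s$ of the mass lying to the left of $x$. These weights are explicit, and they make sense for every solution. For $\sigma$ near $2$, they yield a quantity $Y$ that increases at every distance from $Q$.

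Secondly, the mass flux contains $|u|^{2\sigma+2}$. Its contribution to the variance has a sign on the half-line, as used by Wu \cite{W}, but not on the line. We show that it is small as long as the density has a small size $r$. More precisely, if $Z^2$ is the variance and $D$ is a suitable distance from $Q$, then
\[
Y'\ge D/2,\qquad |Y|\lesssim Z\sqrt D,\qquad Z'\lesssim r\sqrt D\quad\text{when }Y\ge0.
\]
A further bounded functional controls the times at which $r$ is not small. It follows that $Z\lesssim Y$ for large times, which gives a lower bound for $D$ independent of $\sigma$.

Several ingredients have earlier sources. The mass coordinate is classical in fluid mechanics; see \cite{BDD} for capillary fluids. The momentum identity with a weight linear in $s$ is a bilinear Virial identity of the type found by Planchon and Vega \cite{PV}. Excluding a return by a Virial identity is the idea of the one-pass theorem of Nakanishi and Schlag \cite{NS}. Our treatment of infinite variance, by truncation on a time interval proportional to the radius, follows Du, Wu and Zhang \cite{DWZ}. The relation $P(Q)=(\sigma-1)\sqrt\omega M(Q)$ appears in \cite{GNW}.

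Section \ref{sec:pre} introduces the mass coordinate and the weights, and describes the energy below $Q$. Section \ref{sec:dyn} contains the monotonicity formula and the dynamical estimates. Theorem \ref{thm} and Corollary \ref{cor} are proved in Section \ref{sec:proof}. Two computations are left to the appendices.

\section{Preliminaries}\label{sec:pre}

By scaling we take $\omega=1$. We put $\eps=2-\sigma$ and assume that $\eps$ is sufficiently small. The constants $c,C$, and those implicit in $\lesssim$, $\asymp$, $O(\cdot)$, do not depend on $\sigma$, $u$ or $t$. We often use $\eps^{\eps}\asymp1$.

\subsection{The mass coordinate}
For $0\ne u\in H^1$, let
\[
\rho=|u|^2,\qquad j=\operatorname{Im}(\bar uu_x),\qquad R=\int\rho\,dx,\qquad s(x)=\frac1R\int_{-\infty}^x\rho .
\]
The map $s$ is injective on $\{\rho>0\}$, and sends $\rho\,dx/R$ to Lebesgue measure on $(0,1)$. We regard $x$, $\rho$ and
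\[
k=\frac j\rho,\qquad q=k+\sigma-1,\qquad f=\frac{\rho^\sigma}{\sigma+1},\qquad w=2k+f
\]
as functions of $s$. We write $\av{\cdot}$, $\|\cdot\|$ and $\Var$ for the mean, the $L^2$ norm and the variance on $(0,1)$. We set $d=\min(s,1-s)$. The words even and odd refer to the reflection $s\mapsto1-s$.

On $\{\rho>0\}$ we have $|u_x|^2=\rho_x^2/(4\rho)+\rho k^2$, and $u_x=0$ a.e. elsewhere. Hence $k\in L^2(0,1)$ and $\rho\in H^1_0(0,1)$, with $\rho_s=R\rho_x/\rho$. Moreover
\begin{equation}\label{h}
\av k=-\frac PM,\qquad h:=\frac EM=\Big\langle\frac{\rho_s^2}{4R^2}+k^2+kf\Big\rangle .
\end{equation}
The function $x(s)$ increases with slope at least $R/\|\rho\|_\infty$, and $x_s=R/\rho$ where $\rho>0$. The subscript $0$ on $R,\rho,k,q,f,h$ refers to $Q$, not to the initial datum.

\subsection{Basic properties of $Q$ and of the weights}

\begin{lemma}\label{lem:Q}
The function $F(\cdot;\sigma)$ has a zero $z=z_0=-1+2\eps+O(\eps^2)$. For $Q=Q_{1,2z}$, the functions $\rho_0$ and $k_0$ are even, $\av{k_0}=-(\sigma-1)$, and
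\begin{gather}
2k_0+f_0=2z,\qquad \rho_0'^2=4R_0^2(1-k_0^2),\qquad \rho_0\rho_0''=2\sigma R_0^2k_0f_0,\label{ode}\\
R_0\asymp1,\qquad \rho_0\asymp\sqrt\eps\,d,\qquad |\rho_0'|\lesssim\sqrt\eps,\qquad -\rho_0''\asymp\sqrt\eps\,d^{\sigma-1},\label{size}\\
f_0\asymp\eps d^\sigma,\qquad 0\le1+k_0\lesssim\eps,\label{size2}\\
\av{f_0}=2\eps+O(\eps^2),\qquad \Var f_0=2\eps^2+O(\eps^3).\label{moments}
\end{gather}
In particular, \eqref{Qamp} holds.
\end{lemma}

\begin{proof}
Let $z\in(-1,1)$ and $y=2\sigma\sqrt{1-z^2}\,x$. Formula \eqref{Q} gives
\[
f_0=\frac{2(1-z^2)}{\cosh y-z},\qquad k_0=z-\frac{f_0}2=\frac{z\cosh y-1}{\cosh y-z},\qquad
\frac{\partial_x\rho_0}{2\rho_0}=-\frac{\sqrt{1-z^2}\,\sinh y}{\cosh y-z}.
\]
The first two identities in \eqref{ode} follow, and the third is obtained by differentiation.

Let $I_n=\int_0^\infty(\cosh y-z)^{-n-1/\sigma}dy$. Then
\[
\av{f_0^n}=2^n(1-z^2)^nI_n/I_0,\qquad F=I_0^2\big((\sigma-1)^2-\av{k_0}^2\big).
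\]
The equation $\av{k_0}=-(\sigma-1)$ reads
\[
(1+z)\big(1-(1-z)I_1/I_0\big)=\eps .
\]
The $I_n$ are smooth near $(z,\sigma)=(-1,2)$, where $I_1/I_0=1/4$ and $I_2/I_0=3/32$. The Implicit Function Theorem gives $z_0$, and \eqref{moments} follows.

We now have $-1\le k_0\le z<0$ and $R_0\asymp\eps^{1/\sigma-1/2}\asymp1$. By \eqref{ode}, $\rho_0$ is concave. Its maximum and its slopes at the endpoints are of size $\sqrt\eps$. This gives \eqref{size} and \eqref{size2}.
\end{proof}

We define the weights
\begin{gather*}
K(s)=\int_0^sq_0,\qquad \Phi=-\frac K{\rho_0},\qquad g=\Phi',\qquad \gamma=\rho_0g,\\
U=\sigma\big(1-(\sigma-1)z+2(\sigma-1)k_0\big)-\frac\sigma2\gamma f_0,\\
\psi=U-\sigma(\sigma-1)(1+k_0),\qquad \Theta=f_0(U+\eps|k_0|\gamma).
\end{gather*}
The next lemma is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:weights}
The function $\Phi$ is odd, the functions $\gamma$ and $\psi$ are even, and
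\begin{equation}\label{key}
\av\psi=0,\qquad(\rho_0^2\gamma')'=2\sigma R_0^2\,\Theta,\qquad\av\Theta=0.
\end{equation}
Moreover $\|\Phi\|_{H^2(0,1)}\lesssim\sqrt\eps$, $|\gamma|+d|\gamma'|\lesssim\eps d^\sigma$, $|U|+|\psi|\lesssim\eps$ and $|\Theta|\lesssim\eps^2d^\sigma$.
\end{lemma}

\subsection{Decomposition of $u$ and landscape of the energy}
Put
\[
\cC=\frac{\av{\rho_s^2}}{4R_0^2},\qquad \cC_0=\frac{\av{\rho_0'^2}}{4R_0^2},\qquad \nu=\frac{R_0^2}{R^2},\qquad\delta=h_0-h.
\]
In the rest of this section and in Section \ref{sec:dyn}, we assume that
\begin{equation}\label{H}
\av k=-(\sigma-1),\qquad \nu\ge1-\eps^2,\qquad \delta>\tfrac34(1-\nu)_+\cC_0 .
\end{equation}
These conditions are preserved by the flow, and they imply $\delta>0$. We decompose
\[
\rho=\rho_0\zeta,\qquad k=k_0+b .
\]
Then $\av b=0$, $f=f_0\zeta^\sigma$ and $w=2z+2b+f-f_0$. By \eqref{ode}, integration by parts and Hardy's inequality, we have the ground state representation
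\begin{equation}\label{gsr}
\cC=\cG+\frac\sigma2\av{|k_0|f_0\zeta^2},\qquad \cG:=\frac{\av{\rho_0^2\zeta_s^2}}{4R_0^2}.
\end{equation}
It holds for every element $\rho_0\zeta$ of $H^1_0(0,1)$, and so it can be polarized. Young's inequality $\zeta^\sigma\le(\sigma-1)\zeta^2+\eps\zeta$ gives
\begin{equation}\label{beta}
\beta(\zeta):=\frac\sigma2(\zeta^2-1)-(\zeta^\sigma-1)\ge\frac\eps2(\zeta-1)^2\qquad(\zeta\ge0).
\end{equation}
We measure the distance from $Q$ by
\[
\cN=\cG+\av{|k_0|f_0\beta(\zeta)}+\|b\|^2,\qquad D=\cN+(\nu-1)_+\cC+\delta .
\]
Note that \eqref{gsr} implies
\begin{equation}\label{C-C0}
\cC-\cC_0+\|b\|^2=\cN+\av{|k_0|(f-f_0)},\qquad \cC\le\cN+\av f .
\end{equation}
Finally, let
\[
a=\zeta(\tfrac12),\qquad \tau=\|d\,\zeta_s\|,\qquad \ell=|a-1|,\qquad A=a+\tau,\qquad r=\sqrt\eps\,A .
\]

\begin{lemma}\label{lem:land}
We have
\begin{gather}
\|\zeta-a\|\le2\tau,\qquad|\zeta-a|\le d^{-1/2}\tau,\qquad\|f_0(\zeta^\sigma-a^\sigma)\|\lesssim\eps A^{\sigma-1}\tau,\label{hardy}\\
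\cC\asymp r^2,\qquad\|\rho\|_\infty\lesssim r,\qquad\|\rho-a\rho_0\|_\infty\lesssim\sqrt\eps\,\tau,\label{r}\\
\cN\gtrsim\eps\tau^2+\eps^2\ell^2+\|b\|^2,\label{coer}\\
(1-\nu)_+\cC\le\tfrac83\delta+4\eps\cN,\label{nu}\\
D\lesssim\|f-f_0\|^2+\eps^3,\qquad A\gtrsim1.\label{DA}
\end{gather}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{hardy} are the inequalities of Hardy and of Cauchy--Schwarz. They give $d\zeta\lesssim A$, and hence the third bound. Since $\cG\asymp\eps\tau^2$ and $\sqrt\eps\,a\lesssim\rho(\frac12)\lesssim\|\rho_s\|$, we obtain \eqref{r}. The bound \eqref{coer} follows from \eqref{beta} and \eqref{hardy}.

Applying \eqref{gsr} to $\rho-\rho_0$ and using \eqref{beta}, we get $\cC\le2\cC_0+4\cN/\eps$. Together with \eqref{H}, this proves \eqref{nu}. It also shows that $(1-\nu)_+\cC\le C\eps^3+4\eps\cN$.

Next, we insert \eqref{C-C0} and $2k_0=2z-f_0$ into \eqref{h}. This gives the exact identity
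\begin{equation}\label{energy}
\cN+(\nu-1)\cC+\delta=-\av{b(f-f_0)} .
\end{equation}
Therefore $D\le\sqrt D\,\|f-f_0\|+C\eps^3+4\eps D$, which proves the first bound in \eqref{DA}.

For the second bound, we may assume $A\le1$. By \eqref{energy}, \eqref{beta} and $\av b=0$,
\[
\frac\eps2\av{|k_0|f_0(\zeta-1)^2}\le\frac14\Var(f-f_0)+C\eps^3 .
\]
We have $\|\zeta\|\lesssim A$ and $\|f\|\lesssim\eps A$. By \eqref{moments}, the left side is at least $\eps^2(1-C\eps-CA)$, and the right side is at most $\eps^2(\frac12+C\eps+CA)$. Hence $A\gtrsim1$.
\end{proof}

The following lemma says that the position is almost odd when $\zeta$ is almost constant. For solutions of finite variance we use it with $X=x$ and $\eta=0$.

\begin{lemma}\label{lem:even}
Let $0\le\eta\le1/16$. Let $X\in L^2(0,1)$ coincide with $x(s)$ on $(\eta,1-\eta)$, and let $Z^2\ge\Var X$, $Z\ge0$. Then $R\lesssim rZ$. Moreover, for every bounded even function $\phi$ of mean zero,
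\[
|\av{X\phi}|\lesssim\|\phi\|_\infty\Big(\frac\tau A+\sqrt\eta\Big)Z .
\]
\end{lemma}

\begin{proof}
On $[\frac14,\frac34]$, the function $X$ increases with slope at least $R/\|\rho\|_\infty$. This gives $R\lesssim rZ$ and $|X(\frac12)-\av X|\le2Z$.

If $\tau\ge a/8$, the second claim follows from the Cauchy--Schwarz inequality. Otherwise $a\asymp A$, and we put
\[
s_0=\max(4\tau^2/a^2,\eta),\qquad X_0(s)=X(\tfrac12)+\int_{1/2}^s\frac R{a\rho_0}.
\]
Then $\av{X_0\phi}=0$ and $\|X_0-X(\frac12)\|\lesssim R/r\lesssim Z$. Hence the set $\{d\le s_0\}$ contributes at most $C\sqrt{s_0}\,Z$ to $\av{|X-X_0|}$.

On $\{d>s_0\}$ we have $|\zeta-a|\le a/2$, so that $|(X-X_0)_s|\lesssim Z|\zeta-a|/(ad)$. By Fubini's theorem, this set contributes at most $CZ\av{|\zeta-a|}/a\lesssim Z\tau/a$.
\end{proof}

\section{The Virial identities and the dynamical estimates}\label{sec:dyn}

The following identities are proved in Appendix \ref{app:B}. All the quantities differentiated below are locally absolutely continuous in time.

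\begin{lemma}\label{lem:id}
Let $u\ne0$ solve \eqref{gdnls}. Let $\vartheta$ be smooth and bounded with bounded derivatives, and let $\phi\in C[0,1]$. Let $B\in C^\infty[0,1]$ and $\Gamma\in C^\infty[0,\infty)$. Then
\begin{align}
\frac d{dt}\av{\vartheta(x)\phi}&=\av{\vartheta'(x)\phi\,w},\label{id1}\\
\frac d{dt}\av{\vartheta(x)k}&=\frac1R\int\Big(\vartheta'\,(2|u_x|^2+\rho^\sigma j)+\frac12\vartheta''\rho_x\Big)dx,\label{id2}\\
\frac d{dt}R\av{\Phi k}&=\frac{\av{\rho_s(g\rho^2)_s}}{2R^2}+\sigma\av{g\rho fk},\label{id3}\\
\frac d{dt}R\av{B\,\Gamma(\rho)}&=\av{(B\rho^2\Gamma'(\rho))_s\,w}.\label{id4}
\end{align}
If $xu_0\in L^2$, then $xu(t)\in L^2$. In that case \eqref{id1} holds for $\vartheta=x$ and $\vartheta=x^2$, and \eqref{id2} holds for $\vartheta=x$.
\end{lemma}

Fix a smooth function $0\le\chi_0\le1$ that equals $1$ on $(-\infty,2]$ and vanishes on $[3,\infty)$. Put $\chi=\chi_0(\av{\rho^4}/\av{\rho_0^4})$. For a solution of finite variance satisfying \eqref{H}, we define the Virial quantity $Y$ and the width $Z$ by
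\begin{equation}\label{Y}
-Y=\sigma\av{xq}+\av{x\psi}+\chi R\av{\Phi k},\qquad Z^2=\Var x .
\end{equation}
Both are translation invariant, because $\av q=\av\psi=0$. By parity, $\av{\Phi k}=\av{\Phi b}$.

\begin{proposition}\label{prop:mono}
We have $Y'\ge D/2$.
\end{proposition}

\begin{proof}
Write $-Y=G_0+\chi G_1$, where $G_1=R\av{\Phi k}$. By \eqref{id1}, \eqref{id2} and \eqref{h},
\[
-G_0'=-\sigma(\sigma+1)h+\sigma(\sigma-1)\big(\nu\cC+\av{k^2}-\av f\big)-\av{\psi w}+2\sigma(\sigma-1)^2 .
\]
This expression vanishes for the solitary wave, by translation invariance. We subtract its value at $Q$, and use \eqref{C-C0} and the definition of $\psi$. We obtain
\begin{equation}\label{G0}
-G_0'=\sigma(\sigma+1)\delta+\sigma(\sigma-1)\big(\cN+(\nu-1)\cC\big)-\Lambda,
\end{equation}
where
\[
\Lambda=\av{Uf_0(\zeta^\sigma-1)}-\sigma\av{\gamma f_0b}.
\]
It remains to estimate
\[
\Lambda+(\chi G_1)'=(1-\chi)\Lambda+\chi(\Lambda+G_1')+\chi'G_1 .
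\]

\smallskip\noindent\textbf{Estimate of $(1-\chi)\Lambda$.}
If $\av{\rho^4}\ge2\av{\rho_0^4}$, then $\|\rho-\rho_0\|_\infty\gtrsim\sqrt\eps$. By \eqref{r} and \eqref{coer}, this gives $\ell+\tau\gtrsim1$ and
\begin{equation}\label{far}
\eps^2A^2\lesssim\cN .
\end{equation}
Since $\av\Theta=0$, we have $\av{Uf_0}=-\eps\av{|k_0|\gamma f_0}=O(\eps^3)$. Write $\zeta^\sigma-1=(a^\sigma-1)+(\zeta^\sigma-a^\sigma)$. By \eqref{hardy} and $A\gtrsim1$, we conclude that on the support of $1-\chi$,
\[
|\Lambda|\lesssim\eps^3A^2+\eps^2A\tau+\eps^2\|b\|\lesssim\sqrt\eps\,\cN .
\]

\smallskip\noindent\textbf{Estimate of $\chi(\Lambda+G_1')$.}
If $\av{\rho^4}\le3\av{\rho_0^4}$, then $\|f\|\lesssim\eps$. Hence $D\lesssim\eps^2$ by \eqref{DA}, and therefore
\begin{equation}\label{near}
A\lesssim1,\qquad r\lesssim\sqrt\eps,\qquad d^{1/2}(1+\zeta)\lesssim1 .
\end{equation}
We apply the polarized form of \eqref{gsr} to $\rho$ and $g\rho^2=\rho_0\gamma\zeta^2$. Then \eqref{id3} becomes
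\begin{multline*}
G_1'=(\nu-1)\frac{\av{\rho_s(g\rho^2)_s}}{2R_0^2}
+\frac{\av{\rho_0^2(2\gamma\zeta\zeta_s^2+\gamma'\zeta^2\zeta_s)}}{2R_0^2}\\
+\sigma\av{\gamma|k_0|f_0(\zeta^3-\zeta^{\sigma+1})}+\sigma\av{\gamma f_0\zeta^{\sigma+1}b}.
\end{multline*}
By \eqref{key}, the term containing $\gamma'$ equals $-\frac\sigma3\av{\Theta(\zeta^3-1)}$. There is no boundary term, since $\rho_0^2\gamma'\zeta^3=O(d^{\sigma-1/2})$. Adding $\Lambda$ and using $Uf_0=\Theta-\eps|k_0|\gamma f_0$, we find
\begin{multline}\label{cancel}
\Lambda+G_1'=(\nu-1)\frac{\av{\rho_s(g\rho^2)_s}}{2R_0^2}+\frac{\av{g\rho\,\rho_0^2\zeta_s^2}}{R_0^2}+\av{\Theta\,p_1(\zeta)}\\
+\av{\gamma|k_0|f_0\,p_2(\zeta)}+\sigma\av{\gamma f_0(\zeta^{\sigma+1}-1)b},
\end{multline}
where
\[
p_1(\zeta)=\zeta^\sigma-1-\frac\sigma3(\zeta^3-1),\qquad
p_2(\zeta)=\sigma(\zeta^3-\zeta^{\sigma+1})-\eps(\zeta^\sigma-1).
\]
Both $p_1$ and $p_2$ vanish to second order at $\zeta=1$. More precisely,
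\[
|p_1'(\zeta)|\lesssim(1+\zeta)|\zeta-1|,\qquad|p_2(\zeta)|\lesssim\eps(1+\zeta)^2(\zeta-1)^2 .
\]
The second bound holds because $p_2=O(\eps)$ on $[0,\frac12]$ and $p_2''=O(\eps\zeta^2)$ on $[\frac12,\infty)$.

We have $\|g\|_{H^1}\lesssim\sqrt\eps$ and $r\lesssim\sqrt\eps$. So the first two terms of \eqref{cancel} are $O(\eps|\nu-1|\cC)$ and $O(\eps\cG)$. In the third term we may replace $p_1(\zeta)$ by $p_1(\zeta)-p_1(a)$, because $\av\Theta=0$. By \eqref{near} and \eqref{hardy}, the last three terms are then bounded by a constant times
\[
\eps^2(\ell+\tau)\tau+\eps^3(\ell+\tau)^2+\eps^2(\ell+\tau)\|b\|\lesssim\sqrt\eps\,\cN .
\]

\smallskip\noindent\textbf{Estimate of $\chi'G_1$.}
Where $\chi'\ne0$, both \eqref{far} and \eqref{near} hold. The product $(\rho^5)_sf$ has mean zero. Hence \eqref{id4} gives
\[
R\frac d{dt}\av{\rho^4}=8\av{(\rho^5)_sq}=O\big(\eps^{5/2}(\eps+\|b\|)\big).
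\]
Since $|G_1|\lesssim R\sqrt\eps\,\|b\|$ and $\av{\rho_0^4}\asymp\eps^2$, we get
\[
|\chi'G_1|\lesssim\eps(\eps+\|b\|)\|b\|\lesssim\eps\cN .
\]

\smallskip
Inserting the three estimates into \eqref{G0}, we obtain
\[
Y'\ge(6-C\eps)\delta+(2-C\sqrt\eps)\big(\cN+(\nu-1)_+\cC\big)-(2+C\eps)(1-\nu)_+\cC .
\]
Since $6-\frac{16}3>\frac12$, the result follows from \eqref{nu}.
\end{proof}

\begin{lemma}\label{lem:Z}
We have
\[
|Y|\lesssim Z\sqrt D,\qquad ZZ'\le-\frac2\sigma Y+CrZ\sqrt D .
\]
\end{lemma}

\begin{proof}
The function $\phi=\sigma q_0+\psi$ is even, has mean zero, and is $O(\eps)$. By \eqref{Y},
\[
Y+\sigma\av{xb}=-\av{x\phi}-\chi R\av{\Phi b}.
\]
Lemma \ref{lem:even}, together with \eqref{coer}, \eqref{DA} and \eqref{near}, yields
\begin{equation}\label{Yb}
|Y+\sigma\av{xb}|\lesssim\eps\tau Z+\eps Z\|b\|\lesssim\sqrt\eps\,Z\sqrt D .
\end{equation}
Since $|\av{xb}|\le Z\|b\|$, the first claim follows. Next, by \eqref{id1},
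\begin{align*}
ZZ'&=\av{(x-\av x)w}\\
&=2\av{xb}+(a^\sigma-1)\av{x(f_0-\av{f_0})}+\av{(x-\av x)f_0(\zeta^\sigma-a^\sigma)} .
\end{align*}
By Lemma \ref{lem:even} and \eqref{hardy}, the last two terms are $O(\eps A^{\sigma-1}\tau Z)$, and hence $O(rZ\sqrt D)$. We conclude by \eqref{Yb} and $\sqrt\eps\lesssim r$.
\end{proof}

The term $|u|^{2\sigma}u_x$ makes a large even profile lean to one side. We measure this effect by
\[
J=R\Big\langle B\,\frac\rho{1+\rho}\Big\rangle,\qquad B(s)=-\sin2\pi s .
\]
Note that $|J|\le R\lesssim1$. The next lemma does not require finite variance.

\begin{lemma}\label{lem:J}
There are $c,C>0$ such that the following holds. If $\theta\in(0,1]$ and $\eps$ is small depending on $\theta$, then
\[
J'+C(D+\eps\sqrt D)\ge c\,\theta^2r^2\,\mathbf 1_{\{r\ge\theta\}} .
\]
\end{lemma}

\begin{proof}
Let $n(\rho)=\rho^2/(1+\rho)^2$ and $r_*=\min(r^2,r)$. By \eqref{id4} and \eqref{r},
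\[
J'=\av{(Bn)_s(2b+f-f_0)},\qquad\|(Bn)_s\|\lesssim r_* .
\]
Suppose first that $D\le\eps^2$. Then $A\lesssim1$, so that $r<\theta$ and $r_*\lesssim\eps$. Also $\|f-f_0\|\lesssim\eps(\ell+\tau)\lesssim\sqrt D$. Thus $|J'|\lesssim\eps\sqrt D$, as required.

Suppose now that $D>\eps^2$. Define $\Xi$ by $\Xi(0)=0$ and $\Xi'(y)=\frac\sigma{\sigma+1}y^{\sigma-1}n(y)$. Two integrations by parts give $\av{(Bn)_sf}=\av{B'\Xi(\rho)}$. Hence
\[
J'\ge\av{B'\Xi(\rho)}-Cr_*\sqrt D .
\]
Since $r_*\ge\theta r$ when $r\ge\theta$, it suffices to prove that
\begin{equation}\label{Xi}
\av{B'\Xi(\rho)}\ge c\,r_*^2-CD .
\end{equation}

Let $\kappa_0$ be a small absolute constant, and assume that $\tau\le\kappa_0a$. We have
\[
\av{B'\Xi(a\rho_0)}=\av{\sin(2\pi s)\,\Xi'(a\rho_0)\,a\rho_0'},
\]
and the integrand is nonnegative. On $[\frac18,\frac14]$ we have $a\rho_0\asymp a\rho_0'\asymp r$, by \eqref{size} and $\rho_0'(\frac12)=0$. So this mean is at least $c\,r^\sigma\min(r^2,1)$. By \eqref{r}, replacing $a\rho_0$ by $\rho$ changes it by at most $C\kappa_0r^\sigma\min(r^2,1)$, which is absorbed. If $r\le1$, then $r^{\sigma+2}\ge r_*^2$. If $r\ge1$, then $r_*^2=r^2\lesssim D+r^\sigma$ by \eqref{C-C0}. Thus \eqref{Xi} holds.

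If $\tau>\kappa_0a$, then $r_*^2\le r^2\lesssim\eps\tau^2\lesssim D$. Moreover $|\av{B'\Xi(\rho)}|\lesssim r^\sigma\lesssim r^2$, because $r\gtrsim\sqrt\eps$. So \eqref{Xi} holds in this case too.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\noindent\emph{Step 1. Normalization of the data.}
We rescale $u$ so that $P/M=\sigma-1$. This does not affect \eqref{main}. We claim that \eqref{H} then holds. In case (a) this is immediate, since the hypotheses become $R\le R_0$ and $h<h_0$.

In case (b), the derivative of $\log(MP^{\sigma-1})$ at $\lambda=0$ is
\[
\frac1{M(Q)}\operatorname{Re}\int(Q+iQ_x)\bar v>0 .
\]
Hence, after rescaling, $1-\nu=2(R/R_0-1)+o(\lambda)$ is positive and of exact order $\lambda$. Since $Q$ is a critical point of $E+M+2zP$, this action changes only by $o(\lambda)$. Therefore
\[
\delta=\big(1+2z(\sigma-1)+h_0\big)(R/R_0-1)+o(\lambda).
\]
By \eqref{h} and \eqref{ode},
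\[
1+2z(\sigma-1)+h_0=2-2\av{k_0^2}=2\cC_0 .
\]
So $\delta=(1-\nu)\cC_0+o(\lambda)$, and \eqref{H} holds for small $\lambda$.

By \eqref{DA} and $\|f_0\|\lesssim\eps$, it now suffices to prove that
\begin{equation}\label{goal}
\liminf_{t\to\infty}D(t)\ge c
\end{equation}
for an absolute constant $c>0$.

\medskip\noindent\emph{Step 2. Control of the width by the Virial quantity.}
Suppose that $Y$ and $Z$ are positive on an interval $[t_1,t_2]$, and that there
\begin{equation}\label{system}
Y'\ge D/4,\qquad Y\le C_1Z\sqrt D,\qquad Z'\le C_1r\sqrt D,
\end{equation}
with an absolute constant $C_1\ge1$. We claim that, for an absolute constant $C_2$,
\begin{equation}\label{ODE}
\frac1{C_1\sqrt{D(t_2)}}\le\frac{Z(t_2)}{Y(t_2)}\le C_2+\frac{Z(t_1)+C_2}{\sqrt{Y(t_1)Y(t_2)}} .
\end{equation}

Take $\theta=1/(16C_1^2)$. We have
\[
r\sqrt D\le\theta\sqrt D+D+r^2\mathbf 1_{\{r\ge\theta\}}.
\]
By Lemma \ref{lem:J}, for $\eps$ small,
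\[
Z'\le2C_1\theta\sqrt D+C_3J'+C_4D .
\]
Since $J$ is bounded, we can add an absolute constant to $Z-C_3J$ to obtain a function $\widetilde Z$ with $Z\le\widetilde Z\le Z+C$. By \eqref{system},
\[
\sqrt D\le\frac{C_1ZD}Y\le\frac{4C_1\widetilde ZY'}Y .
\]
Hence
\[
\widetilde Z'\le\frac{\widetilde Z\,Y'}{2Y}+4C_4Y',\qquad\text{that is,}\qquad
\big(\widetilde ZY^{-1/2}\big)'\le8C_4\big(Y^{1/2}\big)' .
\]
Integrating from $t_1$ to $t_2$ gives \eqref{ODE}.

\medskip\noindent\emph{Step 3. Conclusion for finite variance.}
Assume that $xu_0\in L^2$. By Proposition \ref{prop:mono}, $Y'\ge D/2\ge\delta/2>0$, so $Y(t)\to\infty$. Fix $t_1$ with $Y(t_1)>0$. By Lemma \ref{lem:Z}, \eqref{system} holds on $[t_1,\infty)$. Letting $t_2\to\infty$ in \eqref{ODE}, we obtain \eqref{goal}.

\medskip\noindent\emph{Step 4. Conclusion for bounded solutions.}
Assume that $u$ is bounded in $H^1$. We write $C_u$ for constants that may depend on $u$ and $\sigma$, but not on $t$ or on the parameters $L$ and $\kappa$ below.

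Choose an odd function $\vartheta\in C_c^\infty(\R)$ with $\vartheta(x)=x$ on $[-1,1]$, $\vartheta\ge0$ on $(0,\infty)$, and $\vartheta'\le1$. Put
\[
\vartheta_L(x)=L\vartheta(x/L),\qquad W_L(x)=2\int_0^x\vartheta_L,\qquad X=\vartheta_L(x),\qquad V^2=\av{W_L(x)} .
\]
Then $W_L\ge\vartheta_L^2$, and $W_L\ge L^2$ for $|x|\ge L$. Hence $\|X\|\le V$, and the fraction $\eta$ of the mass in $\{|x|\ge L\}$ satisfies $\sqrt\eta\le V/L$. By dominated convergence, $V(0)=o(L)$ as $L\to\infty$. By \eqref{id1}, $V(t)\le V(0)+C_ut$. So for fixed $\kappa>0$ and large $L$,
\[
\sqrt\eta\le C_u\kappa\qquad\text{on }[0,\kappa L].
\]
We will take $\kappa$ small depending on $u$.

Define $Y$ by \eqref{Y} with $X$ in place of $x$, and put $Z^2=V^2-\av X^2\ge\Var X$. The expression for $Y'$ estimated in Proposition \ref{prop:mono} contains no weight $x$, and that estimate uses only \eqref{H}. By \eqref{id1} and \eqref{id2}, the truncation adds to this expression the quantity
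\[
\frac1R\int(1-\vartheta_L')\Big(2\sigma|u_x|^2+\sigma\rho^\sigma j+\big(\sigma(\sigma-1)+\psi(s)\big)\rho w\Big)dx-\frac\sigma{2R}\int\vartheta_L''\rho_x\,dx .
\]
The term containing $|u_x|^2$ is nonnegative. The other terms are bounded by $C_u(\sqrt\eta+L^{-1})$, which is at most $\delta/4$ for small $\kappa$ and large $L$. Hence $Y'\ge D/4\ge\delta/4$ on $[0,\kappa L]$.

We also have $|Y(0)|\le C_u(V(0)+1)$. So there is $t_1=t_1(L)\ge1$ with $t_1=o(L)$ such that
\begin{equation}\label{window}
Y(t)\ge\delta t/8,\qquad Z(t)\le V(t)\le C_ut\qquad\text{on }[t_1,\kappa L].
\end{equation}

We now repeat the proof of Lemma \ref{lem:Z} with $X$ in place of $x$. There are two changes.

Firstly, Lemma \ref{lem:even} produces additional errors of size $C_u\sqrt\eta\,Z$. For small $\kappa$, they are at most $\sqrt{\eps\delta}\,Z\le\sqrt\eps\,Z\sqrt D$, and so they are absorbed.

Secondly, we now have
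\[
ZZ'=\av{(X-\av X)w}+\av X\av{(1-\vartheta_L'(x))w}.
\]
On $[t_1,\kappa L]$, the last term is at most $C_uV\sqrt\eta\le C_u\kappa t$. By \eqref{window}, this is at most $Y$ for small $\kappa$. It is therefore absorbed by the term $-2Y/\sigma$.

Consequently \eqref{system} holds on $[t_1,\kappa L]$, with an absolute constant $C_1$. By \eqref{ODE} and \eqref{window},
\[
\frac1{C_1\sqrt{D(\kappa L)}}\le C_2+C_u\sqrt{\frac{t_1}{\kappa L}} .
\]
Letting $L\to\infty$ with $\kappa$ fixed, we obtain \eqref{goal}. This proves Theorem \ref{thm}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
We first check that the data of \cite{MTX} satisfy (a). Let $\xi$ be the null vector of the Hessian, with respect to $(\omega,c)$, of the action of $Q_{\omega,c}$. It is parallel to $(1,1)$ when $\omega=1$, by \cite[Section 2]{GNW}. We use the following facts from \cite[Sections 2 and 4]{MTX}:
\begin{itemize}
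\item the data decay exponentially;
\item $\varphi$ is orthogonal to $Q$ and $iQ_x$, and $\widetilde\rho(\lambda)=O(\lambda^2)$;
\item $\widetilde\rho$ is chosen so that $\xi_1M+\xi_2P$ takes the same value at $u_0$ and at $Q$;
\item the action $E+M+2zP$ of $u_0$ is that of $Q$ minus $c_\sigma\lambda^3+o(\lambda^3)$, with $c_\sigma>0$.
\end{itemize}
Thus $M(u_0)-M(Q)=P(Q)-P(u_0)=O(\lambda^2)$. On a line $M+P=\mathrm{const}$, the function $MP^{\sigma-1}$ is largest where $P=(\sigma-1)M$. This gives the first inequality in (a).

Let $\widetilde Q$ be the rescaling of $Q$ with the same mass as $u_0$. Its scaling parameter is $1+O(\lambda^2)$. Both $M+P$ and the action are stationary at $Q$ under scaling. Hence
\[
P(\widetilde Q)=P(u_0)+O(\lambda^4),\qquad E(u_0)=E(\widetilde Q)-c_\sigma\lambda^3+o(\lambda^3).
\]
Since $EM/P^2$ is scale invariant, the second inequality in (a) follows.

Both families of data have finite variance, and $P(u_0)/M(u_0)\to\sigma-1$ as $\lambda\to0$. If $T_{\max}=\infty$, Theorem \ref{thm} gives $\|u(t)\|_{L^\infty}\ge c$ for all large $t$. On the other hand, $\|Q\|_{L^\infty}\lesssim\eps^{1/4}$. The conclusion follows from $\|\cdot\|_{L^\infty}\le\|\cdot\|_{H^1}$.
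\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:weights}}\label{app:A}

We drop the subscript $0$. The function $q$ is even, has mean zero, and is $O(\eps)$. So $K$ is odd and $|K|\lesssim\eps d$. This gives the parity statements and $|\Phi|\lesssim\sqrt\eps$.

Let $\Delta=\rho\gamma=K\rho'-q\rho$. By \eqref{ode}, $k'=-\sigma f\rho'/(2\rho)$, and therefore
\[
\Delta'=K\rho''-k'\rho=\sigma fH,\qquad H:=\frac{2R^2kK}\rho+\frac{\rho'}2 .
\]
Hence $|\Delta'|\lesssim\eps^{3/2}d^\sigma$. Since $\Delta$ vanishes at the endpoints, $|\Delta|\lesssim\eps^{3/2}d^{\sigma+1}$. The bounds on $\gamma$ follow, and so does
\[
|g|+d|g'|\lesssim\sqrt\eps\,d^{\sigma-1}.
\]
As $\sigma$ is close to $2$, we get $\|\Phi\|_{H^2}\lesssim\sqrt\eps$. The bounds on $U$, $\psi$ and $\Theta$ follow from $z=-1+O(\eps)$ and $k=-1+O(\eps)$.

Next we use $K\rho'/\rho=\gamma+q$, $(K/\rho)'=-\gamma/\rho$, $q-k=\sigma-1$ and \eqref{ode}. They give
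\[
\rho'H=2R^2\big(k\gamma+1+(\sigma-1)k\big),\qquad
\rho H'=-R^2\big(\sigma f\gamma+2k\gamma+\sigma(\sigma-1)f\big).
\]
Therefore
\begin{align*}
(\rho^2\gamma')'&=\rho\Delta''-\rho''\Delta=\sigma f(\sigma\rho'H+\rho H')-2\sigma R^2kf\gamma\\
&=2\sigma R^2f\Big(-\eps k\gamma+\sigma+\sigma(\sigma-1)\Big(k-\frac f2\Big)-\frac\sigma2f\gamma\Big).
\end{align*}
Since $k-f/2=2k-z$ and $k<0$, this equals $2\sigma R^2\Theta$. Integrating over $(0,1)$ gives $\av\Theta=0$.

It remains to show that $\av\psi=0$. By \eqref{ode} and an integration by parts,
\[
1-\av{k^2}=\frac{\av{\rho'^2}}{4R^2}=-\frac\sigma2\av{kf},\qquad
\av{k^2}=-(\sigma-1)z-\frac12\av{kf}.
\]
Hence $(\sigma+1)\av{kf}=-2(1+(\sigma-1)z)$. We also have $\av f=2(z+\sigma-1)$. Thus
\[
\av{\gamma f}=\frac1\sigma\av{Kf'}-\av{qf}=-\frac{\sigma+1}\sigma\av{qf}=2\big(1+\sigma-\sigma^2-(\sigma-1)z\big).
\]
On the other hand, the definition of $\psi$ gives
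\[
\av\psi=\sigma\big(1+\sigma-\sigma^2-(\sigma-1)z\big)-\frac\sigma2\av{\gamma f}.
\]
So $\av\psi=0$. \qed

\section{Proof of Lemma \ref{lem:id}}\label{app:B}

Put $m=2j+\rho f=\rho w$. The nonlinearity in \eqref{gdnls} belongs to $C_tL^2_x$. Mollifying the equation in $x$ and passing to the limit, we obtain
\begin{equation}\label{local}
\rho_t+m_x=0,\qquad j_t+\Big(2|u_x|^2+\rho^\sigma j-\frac12\rho_{xx}\Big)_x=0
\end{equation}
in the sense of distributions. Here $j$ and $m$ belong to $C_t(L^1\cap L^2)$, and $\rho$ belongs to $C_t(L^1\cap H^1)$. The second law gives \eqref{id2}. The first gives $s_t=-m/R$, while $s_x=\rho/R$. Applying the chain rule to a primitive of $\phi$, we get
\[
(\phi(s)\rho)_t+(\phi(s)m)_x=0,
\]
which gives \eqref{id1}.

Both sides of \eqref{id3}, integrated in time, depend continuously on $\Phi\in H^2(0,1)$. So we may assume that $\Phi$ is smooth. We mollify the second law in \eqref{local} and multiply it by $\Phi(s)$. This function is bounded, its time derivative lies in $L^2$, and its space derivative lies in $H^1$. In the limit we obtain
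\[
\frac d{dt}\int\Phi(s)j\,dx=\frac1R\int\Big(-gmj+g\rho\,(2|u_x|^2+\rho^\sigma j)+\frac12(g\rho)_x\rho_x\Big)dx .
\]
We have $2\rho|u_x|^2=\frac12\rho_x^2+2j^2$ and $mj=2j^2+\rho fj$. So the integrand equals
\[
g\rho_x^2+\frac12g_x\rho\rho_x+\sigma g\rho fj .
\]
Changing variables from $x$ to $s$ gives \eqref{id3}.

For \eqref{id4}, let $N(\rho)=\rho\Gamma(\rho)$ and $n=\rho^2\Gamma'$. Then $\rho N'-N=n$ and $\rho N''=n'$. Mollifying $\rho$ in the first law, we obtain
\[
\frac d{dt}\int B(s)N(\rho)\,dx=\int m\Big(\frac{B'n}R+BN''\rho_x\Big)dx=\int w\,(Bn)_x\,dx .
\]
This is \eqref{id4}.

Finally, let $xu_0\in L^2$. Apply \eqref{id1} with $\phi=1$ to the weights $W_L$ of Step 4. It shows that $\av{W_L(x)}$ is locally bounded in time, uniformly in $L$. Hence $\|xu(t)\|_{L^2}$ is locally bounded. The identities for $\vartheta=x$ and $\vartheta=x^2$ then follow from those for $\vartheta_L$ and $W_L$ by dominated convergence. \qed

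\end{document}
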